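\documentclass[11pt,leqno]{amsproc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\nc}{nc}
\DeclareMathOperator{\Tr}{Tr}

\title[The Bishop-Phelps-Bollob\'as property]
{The Bishop-Phelps-Bollob\'as property for operators on $L_1$-preduals and $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a complex $L_1$-predual, for instance $C_0(L)$, and let $Y$ be
$\C$-uniformly convex with modulus $\delta$. We show that $(X,Y)$ has the
Bishop-Phelps-Bollob\'as property. If $\dim X\ge2$, its modulus is
$\eps\delta(\eps)$, up to absolute constants in the value and in the argument.
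We also show that a $C^*$-algebra has the property for every $\C$-uniformly
convex range if and only if it is commutative. It has the property for the
range $\ell_2$ if and only if it is the direct sum of a commutative algebra
and a finite-dimensional one.
\end{abstract}

\maketitle

\section{Introduction}

By the theorem of Bishop and Phelps \cite{BP}, every functional on a Banach
space is a limit of norm attaining functionals. Bollob\'as \cite{Bol} showed
that a point where the functional almost attains its norm can be approximated
at the same time. The operator version of this statement was introduced by
Acosta, Aron, Garc\'{\i}a and Maestre \cite{AAGM}.

Let $B_X$ and $S_X$ be the closed unit ball and the unit sphere of a Banach
space $X$, and let $L(X,Y)$ be the space of bounded operators from $X$ into
$Y$. For $\eps>0$, let $\eta_{X,Y}(\eps)$ be the supremum of the numbers
$\eta\in[0,1]$ with the following property: whenever $T\in S_{L(X,Y)}$ and
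$x_0\in S_X$ satisfy $\|Tx_0\|>1-\eta$, there are $S\in S_{L(X,Y)}$ and
$u\in S_X$ with
\[
\|Su\|=1,\qquad \|u-x_0\|<\eps,\qquad \|S-T\|<\eps .
\]
The pair $(X,Y)$ has the \emph{Bishop-Phelps-Bollob\'as property} (BPBp) if
$\eta_{X,Y}(\eps)>0$ for every $\eps>0$.

We recall what is known for domains of continuous functions. For uniformly
convex $Y$, the BPBp was obtained for the domain $\ell_\infty^n$ in
\cite{AAGM}, for $c_0$ by Kim \cite{Kim}, for $L_\infty(\mu)$ by Kim, Lee and
Lin \cite{KLL}, and for real $C(K)$ by Kim and Lee \cite{KL}. The paper
\cite{KLL} also covers complex $c_0$ and $L_\infty(\mu)$ with a $\C$-uniformly
convex range. Dantas, Garc\'{\i}a, Maestre and Mart\'{\i}n \cite{DGMM}
transferred the version of the property for compact operators from $c_0$ to
$C_0(L)$ and to isometric preduals of $\ell_1$. Recently Dantas and del
R\'{\i}o \cite{DR}, building on \cite{GMR}, proved the BPBp for pairs of
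complex $C(K)$ spaces.

The closest earlier result is due to Acosta \cite[Theorem 2.4]{Ac}. It states
that the complex pair $(C_0(L),Y)$ has the BPBp for every locally compact
Hausdorff space $L$ and every $\C$-uniformly convex space $Y$. Its proof gives
a lower bound for $\eta_{C_0(L),Y}(\eps)$ of order $\eps^4\delta(\eps/9)^2$,
where $\delta$ is the $\C$-modulus of convexity of $Y$.

In Section 2 we extend Acosta's theorem to every complex $L_1$-predual $X$,
that is, every space whose dual is isometric to an $L_1$-space. We also obtain
the optimal estimate. If $\dim X\ge2$, then for each $\C$-uniformly convex $Y$
\[
\frac{\eps}{440}\,\delta\Bigl(\frac{\eps}{220}\Bigr)\le\eta_{X,Y}(\eps)
\le 2\eps\,\delta(4\eps)\qquad(0<\eps\le 1/2).
\]
For $Y=L_p[0,1]$ with $1\le p\le2$, the order $\eps^8$ given by \cite{Ac} is
thus replaced by the exact order $\eps^3$.

It is also natural to ask whether $C_0(L)$ can be replaced by other
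$C^*$-algebras. Section 3 settles this question. There is a single uniformly
convex renorming $Y$ of $\ell_2$ such that $(A,Y)$ fails the BPBp for every
noncommutative $C^*$-algebra $A$. In particular, taking the algebra $M_2$ of
$2\times2$ matrices, a pair with finite-dimensional domain and uniformly
convex range can fail the BPBp; such pairs are the subject of
\cite[Question 5.11]{Rio}. We then characterize the $C^*$-algebras $A$ for
which $(A,\ell_2)$ has the BPBp. Neither $K(\ell_2)$ nor $B(\ell_2)$ is among
them.

\section{The result for $L_1$-preduals}

All Banach spaces are complex and nonzero. The $\C$-modulus of convexity of
$Y$ is
\[
\delta(t)=\inf_{x,y\in S_Y}\ \max_{|\lambda|=1}\|x+\lambda ty\|-1\qquad(t\ge0),
\]
and $Y$ is $\C$-uniformly convex if $\delta(t)>0$ for all $t>0$ \cite{Glo}. In
this section $Y$ is always such a space. We will also use the quantity
\[
d(y,z)=\max_{|\lambda|=1}\frac{\|y+\lambda z\|+\|y-\lambda z\|}{2}-\|y\|
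\qquad(y,z\in Y).
\]
By convexity, both maxima may be taken over $|\lambda|\le1$, and the quotients
$\delta(t)/t$ and $d(y,tz)/t$ are nondecreasing in $t>0$. Since also
$\delta(t)\le t$, we get
\begin{equation}\label{basic}
\max_{|\lambda|=1}\|y+\lambda z\|\ge\|y\|+\delta(\|z\|)
\qquad(y\in B_Y,\ z\in Y).
\end{equation}

If $\dim Y\ge2$, then $\delta(t)\le t^2$. Indeed, by John's theorem a
two-dimensional subspace has a Hilbert norm with
$\|\cdot\|\le|\cdot|\le\sqrt2\|\cdot\|$ and a vector $x$ with $\|x\|=|x|=1$.
For $y\in S_Y$ orthogonal to $x$ in that subspace and $|\lambda|=1$, we have
$\|x+\lambda ty\|\le(1+2t^2)^{1/2}\le1+t^2$.

Below, $K$ is a compact Hausdorff space. We begin with a weighted form of
\cite[Lemma 2.3]{Ac}.

\begin{lemma}\label{linear}
Let $T\in B_{L(C(K),Y)}$, $y^*\in B_{Y^*}$ and $\mu=T^*y^*$. Then
\[
\delta(\|Tf\|)\le1-\|\mu\|+\int|f|\,d|\mu|\qquad(f\in B_{C(K)}).
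\]
\end{lemma}

\begin{proof}
For $g\in B_{C(K)}$ put $y=T((1-|f|)g)$. Then $\|y+\lambda Tf\|\le1$ for
$|\lambda|=1$, so \eqref{basic} gives
\[
\delta(\|Tf\|)\le1-\|y\|\le1-\Bigl|\int(1-|f|)g\,d\mu\Bigr| .
\]
Take the infimum over $g$.
\end{proof}

Averaged forms of complex convexity were studied in \cite{DGT}, and Dilworth
\cite{Dil} proved that they are qualitatively equivalent to $\C$-uniform
convexity. We need a comparison which loses only constants.

\begin{lemma}\label{average}
Let $\dim Y\ge2$ and $0<\eps\le1/4$. Then
\[
\|z\|\le4\eps+\frac{12\eps}{\delta(\eps)}\,d(y,z)\qquad(y\in B_Y,\ z\in Y).
\]
\end{lemma}

\begin{proof}
Assume first that $\|y\|=1$ and $\|z\|=4\eps$, and write $d=d(y,z)$. We claim
that $3d\ge\delta(\eps)$. Choose $y^*\in S_{Y^*}$ with $y^*(y)=1$ and put
$a=y^*(z)$. If $|a|\ge2\eps$, we take $\lambda$ with $\lambda a$ purely
imaginary and obtain
\[
d\ge(1+4\eps^2)^{1/2}-1\ge\eps^2\ge\delta(\eps).
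\]
Suppose that $|a|<2\eps$, so that $z'=z-ay$ has norm at least $2\eps$. For
$|\lambda|\le1$,
\[
\|y+\lambda z\|\le2+2d-\re y^*(y-\lambda z)\le|1+\lambda a|+2d .
\]
Given $|\zeta|=1/2$, the number $\lambda=\zeta/(1-\zeta a)$ lies in the unit
disc and satisfies
\[
y+\zeta z'=(1-\zeta a)(y+\lambda z),\qquad(1-\zeta a)(1+\lambda a)=1 .
\]
Hence $\|y+\zeta z'\|\le1+3d$, and so $3d\ge\delta(\|z'\|/2)\ge\delta(\eps)$.

In the general case we may assume that $y\ne0$ and $\|z\|\ge4\eps$. By
homogeneity, the monotonicity of $d(y,tz)/t$ and the claim,
\[
d(y,z)\ge\frac{\|z\|}{4\eps}\,
d\Bigl(\frac y{\|y\|},\frac{4\eps z}{\|z\|}\Bigr)
\ge\frac{\|z\|\,\delta(\eps)}{12\eps}.\qedhere
\]
\end{proof}

Lemma \ref{linear} controls $\|Tf\|$ by an integral of $|f|$. The optimal
estimate requires an integral of $|f|^2$. The next result is in the spirit of
the factorization theorems of Pietsch, Maurey and Pisier (see \cite{Pi86}),
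but it requires no power type estimate for $\delta$.

\begin{proposition}\label{quadratic}
Let $\dim Y\ge2$, $0<\eps\le1/4$ and $T\in S_{L(C(K),Y)}$. There is a regular
Borel probability measure $\nu$ on $K$ such that
\[
f\in B_{C(K)},\quad\int|f|^2\,d\nu<\delta(\eps)
\quad\Longrightarrow\quad\|Tf\|\le107\eps .
\]
\end{proposition}

\begin{proof}
Put $\tau=\delta(\eps)$. Call a random variable $f$ \emph{admissible} if it
takes finitely many values in $B_{C(K)}$ and $\E|f|^2\le\tau$ at every point
of $K$. Let $\gamma\le1$ be the supremum of $\E\|Tf\|$ over all admissible
$f$. We will show that $\gamma\le107\eps$.

Suppose first that $h$ is admissible and $\E|h|^2\le\tau/4$. Put
$h_1=h/\max\{1,2|h|\}$ and $h_2=h-h_1$. Then $2h_1$ is admissible and
$|h_2|=(|h|-1/2)_+\le|h|^2/2$. Lemma \ref{linear}, with $\|\mu\|$ arbitrarily
close to $1$, gives $\E\,\delta(\|Th_2\|)\le\tau/8$. Since
$t\le\eps+\eps\delta(t)/\tau$ for every $t\ge0$, it follows that
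\begin{equation}\label{half}
\E\|Th\|\le\frac\gamma2+\frac{9\eps}8 .
\end{equation}

Now let $f$ be admissible, and choose $n$ with $(n-1)\tau\le1/4<n\tau$. Take
copies $f_1,\dots,f_n$ of $f$ and uniform random signs $r_1,\dots,r_n$, all
independent. Define $g_0=0$ and
\[
k_j=(1-|g_{j-1}|)f_j,\qquad g_j=g_{j-1}+r_j\lambda_jk_j .
\]
Here $\lambda_j$ is a unimodular scalar, depending only on $g_{j-1}$ and
$f_j$, at which the maximum defining $d(Tg_{j-1},Tk_j)$ is attained. By
induction $|g_j|\le1$ and $\E|g_j|^2\le j\tau$. Moreover,
\[
\sum_{j=1}^n\E\,d(Tg_{j-1},Tk_j)
=\sum_{j=1}^n\bigl(\E\|Tg_j\|-\E\|Tg_{j-1}\|\bigr)\le1 .
\]
So $\E\,d(Tg_{j-1},Tk_j)\le4\tau$ for some $j$, and Lemma \ref{average} gives
$\E\|Tk_j\|\le52\eps$. By independence, $h=f_j-k_j=|g_{j-1}|f_j$ satisfies
$\E|h|^2\le(n-1)\tau^2\le\tau/4$. From \eqref{half} we get
$\E\|Tf\|\le52\eps+\gamma/2+9\eps/8$. Taking the supremum over $f$ yields
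$\gamma\le107\eps$.

Let $D=\{|f|^2:f\in B_{C(K)},\ \|Tf\|>107\eps\}$. We may assume that $D$ is
not empty. By the bound on $\gamma$, its convex hull does not meet the open
convex set $U$ of real continuous functions $g$ with $\max g<\tau$. Hence
there is a real measure $\nu$ of norm one with $\sup_U\nu\le\inf_D\nu$. Being
bounded above on $U$, it is positive. Thus $\sup_U\nu=\tau$, and the statement
follows.
\end{proof}

Let $X$ be an $L_1$-predual. We can write $X^*=L_1(m)$ with $m$ decomposable,
so that $X^{**}=L_\infty(m)$, and we identify this algebra with some $C(K)$.
Every operator from $C(K)$ into a $\C$-uniformly convex space is weakly
compact \cite[Proposition 2.2]{Ac}, and $Y^{**}$ is $\C$-uniformly convex by
local reflexivity. So for $T\in L(X,Y)$ the operators $T^{**}$ and $T$ are
weakly compact, and $T^{**}$ takes values in $Y$.

As in \cite{Ac}, we will make a rank-one perturbation and then use
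\cite[Theorem 2]{ACKP}: \emph{every weakly compact operator from $C(K)$ into a
Banach space is a norm limit of norm attaining operators}. The map $\Phi$ at
the end of the proof combines the rank-one correction of \cite{Ac} with a
complex form of the change of signs in \cite{KL}.

\begin{theorem}\label{main}
Let $X$ be a complex $L_1$-predual, $Y$ a $\C$-uniformly convex space and
$0<\eps\le1/4$. Suppose that $T\in S_{L(X,Y)}$ and $x_0\in S_X$ satisfy
\[
\|Tx_0\|>1-\frac{\eps\,\delta(\eps)}2 .
\]
Then there are $S\in S_{L(X,Y)}$ and $u\in S_X$ such that
\[
\|Su\|=1,\qquad\|u-x_0\|<\eps,\qquad\|S-T\|<220\eps .
\]
In particular, $(X,Y)$ has the BPBp.
\end{theorem}

\begin{proof}
Put $\sigma=\delta(\eps)/2$ and $\eta=\eps\sigma$. Choose $y^*\in S_{Y^*}$
with $y^*(Tx_0)=\|Tx_0\|$, and let $x^*=T^*y^*$. Ekeland's variational
principle \cite{Ek} provides $u\in B_X$ such that
\begin{align*}
\re x^*(u)&\ge\re x^*(x_0)+\sigma\|u-x_0\|,\\
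\re x^*(x)&\le\re x^*(u)+\sigma\|x-u\|\qquad(x\in B_X).
\end{align*}
The first inequality gives $\|u-x_0\|<\eps$ and $\|Tu\|>1-\eta$. By the second
one and the sum rule for subdifferentials, there is $z^*\in X^*$ with
$\|z^*-x^*\|\le\sigma$ and $z^*(u)=\|z^*\|$. Since $z^*\ne0$, we have
$\|u\|=1$. Put $\chi=z^*/\|z^*\|$. If $\dim Y=1$, we identify $T$ with $x^*$
and take $S=\chi$. So assume that $\dim Y\ge2$.

Let $e\in X^{**}$ be the characteristic function of $\{|u|=1\}$. The function
$z^*\in L_1(m)$ vanishes almost everywhere outside this set, so
$\int(1-e)|x^*|\,dm\le\sigma$. Since $\eta+\sigma<\delta(\eps)$, Lemma
\ref{linear} applied to $T^{**}$ gives
\begin{equation}\label{outside}
\|T^{**}((1-e)f)\|\le\eps\qquad(f\in B_{X^{**}}).
\end{equation}

Let $\nu$ be the measure given by Proposition \ref{quadratic} for $T^{**}$,
regarded as a state of $X^{**}$. Define a weakly compact operator by
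\[
T_1f=T^{**}f+\eps\,\nu(e\bar uf)\,\frac{Tu}{\|Tu\|}\qquad(f\in X^{**}).
\]
There are $T_2\in L(X^{**},Y)$ and $v\in S_{X^{**}}$ with $\|T_2-T_1\|<\eta$
and $\|T_2v\|=\|T_2\|$. Put $w=e\bar uv$. After a rotation of $v$ we may
assume that $\nu(w)\ge0$. Then
\[
1-2\eta+\eps\nu(e)<\|T_2u\|\le\|T_2v\|<1+\eps\nu(w)+\eta ,
\]
and therefore
\[
\nu(|w-e|^2)\le2\bigl(\nu(e)-\nu(w)\bigr)<\frac{6\eta}\eps=3\delta(\eps).
\]
Proposition \ref{quadratic}, applied to the function $(w-e)f/2$, yields
\begin{equation}\label{inside}
\|T^{**}((w-e)f)\|\le214\eps\qquad(f\in B_{X^{**}}).
\end{equation}

Define $\Phi:X\to X^{**}$ by
\[
\Phi x=wx+\chi(x)(1-e)v .
\]
The two terms have disjoint supports, so $\|\Phi\|\le1$. Also $\Phi u=v$.
Hence $S=T_2\Phi/\|T_2\|$ satisfies $\|S\|=\|Su\|=1$. Since
\[
\Phi x-x=(w-e)x+(1-e)(\chi(x)v-x),
\]
\eqref{outside} and \eqref{inside} give $\|T^{**}\Phi-T\|\le216\eps$. Finally
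$\|T_2-T^{**}\|<2\eps$, so
\[
\|S-T\|\le\bigl|1-\|T_2\|\bigr|+\|T_2-T^{**}\|+216\eps<220\eps.\qedhere
\]
\end{proof}

This estimate is optimal, up to the constants, for each individual pair.

\begin{theorem}\label{sharp}
Let $X$ be a complex $L_1$-predual with $\dim X\ge2$, and let $Y$ be
$\C$-uniformly convex. Then
\[
\frac{\eps}{440}\,\delta\Bigl(\frac{\eps}{220}\Bigr)\le\eta_{X,Y}(\eps)
\le2\eps\,\delta(4\eps)\qquad(0<\eps\le1/2).
\]
\end{theorem}

\begin{proof}
The lower bound follows from Theorem \ref{main}. By the Krein-Milman theorem,
$B_{X^*}$ has two linearly independent extreme points, so $m$ has two disjoint
atoms of finite measure. Let $\chi_1,\chi_2\in S_{X^*}$ be the evaluations at
these atoms, and let $e_2\in X^{**}$ be the characteristic function of the
second one.

Fix $x,y\in S_Y$ and put $t=2\eps$. The function
$\psi(s)=\max_{|\lambda|=1}\|x+\lambda sy\|$ is convex and nondecreasing on
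$[0,\infty)$, with $\psi(0)=1$. The operator
\[
T=\frac{\chi_1(\cdot)\,x+t\chi_2(\cdot)\,y}{\psi(t)}
\]
has norm one. By Goldstine's theorem there are points $x_0\in S_X$ with
$|\chi_2(x_0)|<1-\eps$ and $\|Tx_0\|$ arbitrarily close to
$\psi((1-t)t)/\psi(t)$. By convexity,
\[
1-\frac{\psi((1-t)t)}{\psi(t)}\le\psi(t)-\psi(t-t^2)
\le t\bigl(\psi(2t)-\psi(t)\bigr)\le t\bigl(\psi(2t)-1\bigr).
\]
Suppose that $S\in S_{L(X,Y)}$ attains its norm at $u\in S_X$, where
$\|u-x_0\|<\eps$. Then $|\chi_2(u)|<1$, so there is $s>0$ with
$\|u+\lambda se_2\|\le1$ for all $|\lambda|=1$. By \eqref{basic},
$S^{**}e_2=0$. Hence
\[
\|S-T\|\ge\|T^{**}e_2\|=t/\psi(t)\ge\eps .
\]
This shows that $\eta_{X,Y}(\eps)\le t(\psi(2t)-1)$. Take the infimum over $x$
and $y$.
\end{proof}

If $\dim L_p(\mu)\ge2$, the $\C$-modulus of $L_p(\mu)$ has order
$t^{\max\{2,p\}}$ near $0$. The lower estimate follows from the usual modulus
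of convexity when $1<p<\infty$; for $p=1$ see \cite{DGT}. The upper one
follows from $\delta(t)\le t^2$ and from two disjointly supported functions.

\begin{corollary}
Let $1\le p<\infty$ and let $X$ be a complex $L_1$-predual, for instance
$C_0(L)$. If $X$ and $L_p(\mu)$ have dimension at least two, then
$\eta_{X,L_p(\mu)}(\eps)$ is comparable to $\eps^{1+\max\{2,p\}}$ for
$0<\eps\le1/2$, with constants depending only on $p$.
\end{corollary}

\section{The result for $C^*$-algebras}

We refer to \cite{Ped} for standard facts on $C^*$-algebras. Define
\[
\nc(A)=\sum_\pi\Bigl\lfloor\frac{\dim\pi}2\Bigr\rfloor\in\{0,1,\dots,\infty\},
\]
where $\pi$ runs over the equivalence classes of irreducible representations
of $A$. Thus $\nc(A)=0$ exactly when $A$ is commutative.

Moreover, $\nc(A)<\infty$ exactly when $A=C_0(L)\oplus F$ with $F$
finite-dimensional, where either summand may be absent. Indeed, if
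$\nc(A)<\infty$, then finitely many finite-dimensional representations
separate the points of the commutator ideal. This ideal is then
finite-dimensional, hence unital, hence a direct summand. The converse is
clear.

For a finite set $\Omega$, let $M_2(\Omega)$ be the $C^*$-algebra of functions
from $\Omega$ into $M_2$, and let $e_{ij}$ be its constant matrix units. In
arguments with sequences we often omit the index $n$, and $o(1)$ denotes a
term whose norm tends to $0$ as $n\to\infty$. The next lemma reduces both of
our counterexamples to matrix computations.

\begin{lemma}\label{transfer}
Let $Y$ be uniformly convex and suppose that $(A,Y)$ has the BPBp. Let
$\Omega_n$ be finite sets with $|\Omega_n|\le\nc(A)$, and let
$J_n\in L(M_2(\Omega_n),Y)$ satisfy $\|J_n\|\to1$ and $\|J_ne_{11}\|\to1$.
Then for large $n$ there are $y_n\in S_Y$ and $R_n\in L(M_2(\Omega_n),Y)$ such
that $\|y_n-J_ne_{11}\|\to0$, $\|R_n-J_n\|\to0$ and
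\begin{equation}\label{test}
\Bigl\|y_n+R_n\Bigl(\bigl(\sqrt{1-|b|^2}-1\bigr)e_{11}
+be_{12}+ce_{21}\Bigr)\Bigr\|\le1
\end{equation}
for all functions $b,c:\Omega_n\to\C$ with $|b|=|c|\le1$.
\end{lemma}

\begin{proof}
Finitely many inequivalent irreducible representations, on spaces $H_j$,
determine a direct summand $\bigoplus_jB(H_j)$ of $A^{**}$. By the assumption
on $\Omega$, we can choose such a summand and mutually orthogonal rank-two
projections $P_i$ $(i\in\Omega)$, each in some $B(H_j)$. We identify
$M_2(\Omega)$ with $\bigoplus_iP_iA^{**}P_i$. Then $Ex=\sum_iP_ixP_i$ is a
weak$^*$-continuous contractive projection of $A^{**}$ onto $M_2(\Omega)$.
Write $p=e_{11}$ and $q=e_{22}$.

By Kaplansky's density theorem there is a self-adjoint $x_0\in S_A$ with
$x_0(p+q)=p+o(1)$. The operator $T=JE|_A/\|J\|$ has norm one and
$\|Tx_0\|\to1$. The BPBp gives $S$ and $u$ of norm one with $\|Su\|=1$,
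$S=T+o(1)$ and $u=x_0+o(1)$. In particular, $up-p$, $uq$ and $u^*q$ are
$o(1)$.

Let $u=v|u|$ be the polar decomposition in $A^{**}$. Let $r$ be the spectral
projection of $|u|$ for $[1/2,1]$, and put $w=vr$ and $l=ww^*$. Both $w$ and
$2u-w$ are contractions and their midpoint is $u$, so $y=S^{**}w\in Y$ has
norm one. By functional calculus,
\begin{gather*}
r\le4u^*u,\qquad l\le4uu^*,\\
1-r\le\tfrac43(1-u^*u),\qquad(w-u)^*(w-u)\le1-u^*u .
\end{gather*}
Hence $rq$, $lq$, $(1-r)p$ and $wp-p$ are $o(1)$. It follows that
$w(p+q)=p+o(1)$, so $y=Jp+o(1)$.

Let $U_1$, $U_2$ and $V_2$ be the partial isometries in the polar
decompositions of $rp$, $(1-r)q$ and $(1-l)q$. For large $n$ their initial
projections are $p$, $q$ and $q$, and they differ from these projections by
$o(1)$. So $U=U_1+U_2$ and $V=wU_1+V_2$ are both $p+q+o(1)$, and
\[
U^*U=V^*V=p+q,\qquad wU=Vp,\qquad V^*w=pU^* .
\]
Consequently, for every contraction $k\in M_2(\Omega)$, the element
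\[
w+V(k-p)U^*=VkU^*+(1-VV^*)w(1-UU^*)
\]
is a contraction. Define $Rk=S^{**}(VkU^*)$. Then $R=J+o(1)$, and
$\|y+R(k-p)\|\le1$ whenever $\|k\|\le1$.

Taking $k=p\pm fe_{22}$ with $|f|\le1$, strict convexity gives $R(fe_{22})=0$.
If $|b|=|c|\le1$, the entries $k_{11}=\sqrt{1-|b|^2}$, $k_{12}=b$ and
$k_{21}=c$ can be completed to a unitary $k$. This proves \eqref{test}.
\end{proof}

As in \cite[Example 4.1]{ACKLM}, our first range is a sum of
finite-dimensional spaces for which the BPBp does not hold uniformly.

\begin{theorem}\label{commutative}
There is a uniformly convex space $Y$, isomorphic to $\ell_2$, such that the
following are equivalent for every $C^*$-algebra $A$.
\begin{enumerate}
\item $A$ is commutative.
\item $(A,Z)$ has the BPBp for every $\C$-uniformly convex space $Z$.
\item $(A,Y)$ has the BPBp.
\end{enumerate}
\end{theorem}

\begin{proof}
For $z=(a,b,c)\in\C^3$ and $n\ge2$, put
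\begin{align*}
H(z)&=\bigl(|a|^2+\tfrac12|b|^2+\tfrac12|c|^2\bigr)^{1/2},\\
N_n(z)&=\max_{1/n\le s\le1}\Bigl(\sqrt{1-s^2}\,|a|+s\max\{|b|,|c|\}\Bigr).
\end{align*}
Let $Y_n$ be $\C^3$ with the norm $\bigl((N_n^2+H^2)/2\bigr)^{1/2}$, and let
$Y$ be the $\ell_2$-sum of these spaces. Since $N_n\le\sqrt2H$, the square of
the norm of $Y$ is the sum of a convex function and the square of an
equivalent Hilbert norm. So $Y$ is uniformly convex and isomorphic to
$\ell_2$. Thus (2) implies (3), while (1) implies (2) by \cite{Ac} or Theorem
\ref{main}.

Suppose that (3) holds and $\nc(A)\ge1$. Define $J_n:M_2\to Y_n\subset Y$ by
$J_nk=(k_{11},k_{12},k_{21})$. The first row and the first column of $k$ have
Euclidean norm at most $\|k\|$, so $\|J_n\|\le1$. Also $\|J_ne_{11}\|\to1$.
Take $y$ and $R$ from Lemma \ref{transfer}, and let
$z=(a,b,c)=(1,0,0)+o(1)$ be the $n$th coordinate of $y$.

Choose $s\ge1/n$ at which the maximum defining $N_n(z)$ is attained. Since
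$N_n(z)\to1$, we have $s\to0$. Put $t=2s$, and write $b=\beta|b|$ and
$c=\gamma|c|$ with $|\beta|=|\gamma|=1$. By \eqref{test}, the vectors
\[
y^\pm=y+\bigl(\sqrt{1-t^2}-1\bigr)Re_{11}\pm tR(\beta e_{12}-\gamma e_{21})
\]
belong to $B_Y$ for large $n$. Their $n$th coordinates
$z^\pm=(a^\pm,b^\pm,c^\pm)$ satisfy
\begin{gather*}
\Bigl|\frac{a^++a^-}2\Bigr|=|a|-\frac{t^2}2+o(t^2),\\
|b^+|=|b|+t+o(t),\qquad|c^-|=|c|+t+o(t).
\end{gather*}
Using the parameter $t$ in the definition of $N_n(z^\pm)$, we obtain
\begin{align*}
\frac{N_n(z^+)+N_n(z^-)}2
&\ge\sqrt{1-t^2}\,\Bigl|\frac{a^++a^-}2\Bigr|
+\frac t2\bigl(|b^+|+|c^-|\bigr)\\
&=|a|+s(|b|+|c|)+o(s^2).
\end{align*}
On the other hand, $N_n(z)=|a|-s^2/2+s\max\{|b|,|c|\}+o(s^2)$. Therefore
\[
\frac{N_n(z^+)^2+N_n(z^-)^2}2\ge N_n(z)^2+s^2+o(s^2).
\]
By the parallelogram law,
\[
\frac{H(z^+)^2+H(z^-)^2}2=\bigl(H(z)^2-t^2\bigr)+t^2+o(t^2)=H(z)^2+o(s^2).
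\]
Finally, let $Q$ be the projection of $Y$ which deletes the $n$th coordinate.
Since $QR=o(1)$, we have $Q(y^++y^-)/2=Qy+o(s^2)$. By convexity,
\[
\frac{\|Qy^+\|^2+\|Qy^-\|^2}2\ge\|Qy\|^2+o(s^2).
\]
The last three estimates give
\[
1\ge\frac{\|y^+\|^2+\|y^-\|^2}2\ge1+\frac{s^2}2+o(s^2).
\]
Since $s>0$, this is impossible for large $n$.
\end{proof}

We turn to Hilbert ranges. We use the following two forms of Grothendieck's
theorem (see \cite{Pi12}). For finitely many $f_j\in C(K)$ and an operator $G$
from $C(K)$ into a Hilbert space,
\begin{align}
\Bigl\|\sum f_j\otimes\bar f_j\Bigr\|_{C(K)\widehat\otimes_\pi C(K)}
&\le2\Bigl\|\sum|f_j|^2\Bigr\|_\infty,\label{GT}\\
\sum\|Gf_j\|^2&\le2\|G\|^2\Bigl\|\sum|f_j|^2\Bigr\|_\infty.\label{littleGT}
\end{align}
The next lemma adapts the exponential argument from the theory of numerical
ranges in Banach algebras \cite{BD}.

\begin{lemma}\label{semigroup}
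Let $\omega$ be a state of $C(K)$, and let $G$ be an operator from $C(K)$ into
a Hilbert space with $G1=0$. Suppose that $0<\eta\le1$ and
\[
|\omega(f)|^2+\|Gf\|^2\le1+\eta\qquad(f\in B_{C(K)}).
\]
Then there is a positive functional $\sigma$ with $\|\sigma\|\le C\sqrt\eta$,
where $C$ is an absolute constant, such that
\[
\|Gf\|^2\le2\re(\omega+\sigma)(1-f)\qquad\text{whenever }|f|=1 .
\]
\end{lemma}

\begin{proof}
The formula $\beta(f\otimes g)=\omega(f)\omega(g)+\langle Gf,G\bar g\rangle$
defines a functional of norm at most $1+\eta$ on the commutative Banach
algebra $C(K)\widehat\otimes_\pi C(K)$. Take finitely many unimodular
functions $f_j$ and numbers $\lambda_j\ge0$. Write
$\sum\lambda_j(1-f_j)=g+ih$ with $g,h$ real, and suppose that $g\le1$. Put
\begin{align*}
\Lambda&=\sum\lambda_j(f_j-1)\otimes(\bar f_j-1)-g\otimes1-1\otimes g\\
&=\sum\lambda_j(f_j\otimes\bar f_j-1\otimes1)+ih\otimes1-1\otimes ih .
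\end{align*}
Since $\sum\lambda_j|f_j-1|^2=2g$, the first expression and \eqref{GT} give
$\|\Lambda\|\le6$. The second gives $\|\exp(t\Lambda)\|\le1$ for $t\ge0$,
because this holds for each summand. Expanding the exponential, we obtain
\[
1+t\re\beta(\Lambda)\le1+\eta+2\exp(6)\,t^2\qquad(0<t\le1).
\]
The choice $t=\sqrt\eta$ yields $\re\beta(\Lambda)\le C\sqrt\eta$.

Let $\varphi(f)=\|Gf\|^2-2\re\omega(1-f)$. The first expression for $\Lambda$
shows that $\beta(\Lambda)\ge\sum\lambda_j\varphi(f_j)$. By homogeneity, for
all $\lambda_j\ge0$,
\[
\sum\lambda_j\varphi(f_j)\le C\sqrt\eta\,\max_K\sum\lambda_j(1-\re f_j).
\]
So the convex cone generated by the functions
$C\sqrt\eta\,(1-\re f)-\varphi(f)$, with $|f|=1$, contains no strictly
negative function. By the Hahn-Banach theorem, some probability measure $\nu$
is nonnegative on this cone. Take $\sigma=C\sqrt\eta\,\nu/2$.
\end{proof}

\begin{theorem}\label{hilbert}
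Let $A$ be a $C^*$-algebra. The pair $(A,\ell_2)$ has the BPBp if and only if
$A$ is the direct sum of a commutative $C^*$-algebra and a finite-dimensional
one.
\end{theorem}

\begin{proof}[Proof of necessity]
Suppose that $\nc(A)=\infty$ and that $(A,\ell_2)$ has the BPBp. Let
$\Omega_n$ be the disjoint union of $\{1,\dots,n\}$ and the cube
$\{-1,1\}^{2n}$. Give each part the uniform measure of total mass $1/2$, and
denote the coordinates on the cube by $r_1,\dots,r_n,r_1',\dots,r_n'$. For a
pair $z=(b,c)$ of functions on $\Omega_n$, put
\[
\|z\|^2=\frac12\int\bigl(|b|^2+|c|^2\bigr),\qquad
\Delta(z)=\frac12\int\bigl||b|^2-|c|^2\bigr| .
\]
Then
\[
\|z\|^2+\Delta(z)=\int\max\{|b|^2,|c|^2\},\qquad
|\Delta(z)-\Delta(z')|\le\|z-z'\|\,\|z+z'\| .
\]
Define $z_j=(b_j,c_j)$ by $b_j=c_j=\sqrt n\,\chi_{\{j\}}$ on $\{1,\dots,n\}$,
and by $b_j=r_j$, $c_j=r_j'$ on the cube. These pairs are orthonormal,
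$|b_j|=|c_j|$, and $\sum_j|b_j|^2=n$ everywhere. Let $\Pi$ be the orthogonal
projection onto their span, and let $\kappa=1/100$. We claim that
\begin{equation}\label{gap}
(1+\kappa^2)\|\Pi z\|^2\le\|z\|^2+\Delta(z)+\frac{16}n
\qquad\text{if }|b|,|c|\le1 .
\end{equation}

Write $\Pi z=\sum\alpha_jz_j$ and $\rho=\|\Pi z\|$. The claim is clear unless
$\rho^2>16/n$ and $\|z-\Pi z\|<\kappa\rho$, so assume both. Evaluation at the
point $j$, which has mass $1/(2n)$, gives
\[
|\alpha_j|\le n^{-1/2}+\sqrt2\,\kappa\rho\le\rho/2 .
\]
The real symmetric matrix $g_{ij}=\re(\alpha_i\bar\alpha_j)$ has rank at most
two and trace $\rho^2$. Hence $\sum_{i,j}g_{ij}^2\ge\rho^4/2$, whereas
$\sum_jg_{jj}^2\le\rho^4/4$. Consider
\[
W=\Bigl|\sum\alpha_jr_j\Bigr|^2-\Bigl|\sum\alpha_jr_j'\Bigr|^2
=\sum_{i\ne j}g_{ij}(r_ir_j-r_i'r_j').
\]
For the uniform probability on the cube,
$\|W\|_2^2=4\sum_{i\ne j}g_{ij}^2\ge\rho^4$. Bonami's inequality \cite{Bon}
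for polynomials of degree two states that $\|W\|_4\le3\|W\|_2$. By H\"older's
inequality, $\|W\|_1\ge\|W\|_2/9$. Thus $\Delta(\Pi z)\ge\rho^2/36$, and
\[
\Delta(z)\ge\rho^2/36-\kappa(2+\kappa)\rho^2\ge\kappa^2\rho^2 .
\]
This proves \eqref{gap}.

For $k\in M_2(\Omega_n)$ define
\[
J_nk=\Bigl(k_{11},\ \sqrt{1+\kappa^2}\;\Pi(k_{12},k_{21})\Bigr).
\]
This vector lies in the Hilbert sum of $L_2(\Omega_n)$ and the range of $\Pi$,
which we regard as a subspace of $\ell_2$. We have $\|J_ne_{11}\|=1$, and
\eqref{gap} gives $\|J_n\|^2\le1+16/n$. Take $y$ and $R$ from Lemma
\ref{transfer}, and put $h_j=b_je_{12}+c_je_{21}$. Apply \eqref{test} to
$\pm t(b_j,c_j)$, use the parallelogram law, and let $t\to0$ with $n$ fixed.
The terms of order $t^2$ give
\[
\|Rh_j\|^2\le\re\langle R(|b_j|^2e_{11}),y\rangle .
\]
Hence
\[
\frac1n\sum_j\|Rh_j\|^2\le\re\langle Re_{11},y\rangle=1+o(1).
\]
By \eqref{littleGT}, applied separately to the two off-diagonal entries,
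$\frac1n\sum_j\|(R-J)h_j\|^2=o(1)$. It follows that
$\frac1n\sum_j\|Jh_j\|^2\le1+o(1)$. But $\|Jh_j\|^2=1+\kappa^2$ for every $j$,
a contradiction.
\end{proof}

\begin{proof}[Proof of sufficiency]
Let $A=C_0(L)\oplus F$ with $F$ finite-dimensional, and write
$M=A^{**}=C(K)\oplus F$. Take sequences $T_n\in S_{L(A,\ell_2)}$ and
$x_n\in S_A$ with $\|T_nx_n\|\to1$. It suffices to find operators $T_n+o(1)$
which attain their norms at points $x_n+o(1)$ of $S_A$.

\smallskip
\emph{Step 1: reduction to a state.} Put $y=Tx_n/\|Tx_n\|$. By the
Bishop-Phelps-Bollob\'as theorem there are $u\in S_A$ and $\omega\in S_{A^*}$
with
\[
\omega(u)=1,\qquad u=x_n+o(1),\qquad\omega=\langle T(\cdot),y\rangle+o(1).
\]
In $M$ we can write $u=V|u|$ with $V$ unitary. We replace $T$, $\omega$ and
$u$ by $T^{**}(V\,\cdot)$, $\omega(V\,\cdot)$ and $|u|$. It is now enough to
find an operator $T+o(1)$ on $M$ which attains its norm at $u$, since we can
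then undo the multiplication by $V$ and restrict to $A$.

Let $p$ be the spectral projection of $u$ for $\{1\}$, and let $q=1-p$. Then
$u=p+quq$, and $\omega$ is a normal state with $\omega(p)=1$. So $Tp=y+o(1)$.
By the parallelogram law $\|Tp\|^2+\|T(qxq)\|^2\le1$ for $x\in B_M$, and hence
the restriction of $T$ to $qMq$ is $o(1)$. Let $Q$ be the orthogonal
projection onto $y^\perp$, and define
\[
Gx=QT\bigl(x-qxq-\omega(x)p\bigr).
\]
Then $G$ vanishes at $p$ and on $qMq$, and $T=\omega(\cdot)y+G+o(1)$. In
particular,
\begin{equation}\label{almost}
\sup_{x\in B_M}\bigl(|\omega(x)|^2+\|Gx\|^2\bigr)\le1+o(1),
\end{equation}
and we may assume that $\|G\|\le2$.

\smallskip
\emph{Step 2: domination.} We find a positive functional $\sigma=o(1)$ on $M$,
with $\sigma(q)=0$, such that
\begin{equation}\label{dom}
\|Gx\|^2\le2\re(\omega+\sigma)(1-x)\qquad\text{for every unitary }x\in M.
\end{equation}
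Both $\omega$ and $G$ vanish on the summand $qC(K)$. We discard it, so that
$p=(1,e)$ for a projection $e\in F$; the space $K$ may now be empty. Put
$e'=1-e$. Let $\Tr$ be the trace on $F$ which is $1$ on minimal projections,
and let $N=\Tr1$. The functional $\tau(f,m)=\Tr(em)$ is positive, has norm at
most $N$, and vanishes at $q$.

Let $\mathcal P$ be the set of pairs $(\pi,v)$, where
$\pi:\ell_\infty^N\to F$ is an injective unital $*$-homomorphism and $v=e+v_0$
with $v_0$ a unitary of $e'Fe'$. For such a pair, the map
$(f,\zeta)\mapsto(f,\pi(\zeta)v)$ is a contraction on the commutative algebra
$C(K)\oplus\ell_\infty^N$. Moreover $G(1,v)=0$, and
$\omega(f,\pi(\zeta)v)=\omega(f,\pi(\zeta))$ is a state of that algebra. By
\eqref{almost} and Lemma \ref{semigroup}, there are positive functionals
$\sigma_{\pi,v}$, of norm $o(1)$ uniformly on $\mathcal P$, such that
\begin{equation}\label{slice}
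\|Gx'\|^2\le2\re\omega(1-x')+2\re\sigma_{\pi,v}(1-f,1-\zeta)
\end{equation}
whenever $x'=(f,\pi(\zeta)v)$ with $f$ and $\zeta$ unimodular.

Fix $0<\theta<1$ and a $\theta$-net $\mathcal P_0\subset\mathcal P$ whose
cardinality is bounded in terms of $\theta$ and $F$ only. Let $x=(f,m)$ be
unitary, and define $\rho\ge0$ by $\rho^2=2\re\tau(1-x)$. Both $(m-1)e$ and
$e(m-1)$ have Hilbert-Schmidt norm $\rho$. Write $e'me'=v_0|e'me'|$ with $v_0$
unitary in $e'Fe'$, and put $v=e+v_0$. Since $|e'me'|^2=e'-(eme')^*(eme')$,
\[
\|e'me'-v_0\|\le\|eme'\|^2\le\|eme'\|\le\rho .
\]
So $\|m-v\|\le3\rho$. Diagonalizing the unitary $mv^*$, we get $m=\pi(\zeta)v$
with $(\pi,v)\in\mathcal P$, $\zeta$ unimodular and
$\|\zeta-1\|_\infty\le3\rho$.

Choose $(\pi',v')\in\mathcal P_0$ with $\|\pi-\pi'\|\le\theta$ and
$\|v-v'\|\le\theta$, and put $x'=(f,\pi'(\zeta)v')$. Since $G(0,v-v')=0$,
\begin{align*}
\|Gx-Gx'\|&=\bigl\|G\bigl(0,\pi(\zeta-1)v-\pi'(\zeta-1)v'\bigr)\bigr\|
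\le12\theta\rho,\\
|\re\omega(x-x')|&=\bigl|\omega\bigl(0,(\pi-\pi')(1-\re\zeta)\bigr)\bigr|
\le5\theta\rho^2 .
\end{align*}
Together with \eqref{slice}, this gives
\begin{align*}
\|Gx\|^2&\le(1+\theta)\|Gx'\|^2+288\theta\rho^2\\
&\le2(1+\theta)\re\omega(1-x)+4\re\sigma_{\pi',v'}(1-f,0)
+\bigl(308\theta+o(1)\bigr)\rho^2,
\end{align*}
where the term $o(1)$ is nonnegative and does not depend on $x$. Hence
\eqref{dom} holds with
\[
\sigma(f,m)=\theta\omega(f,m)+\bigl(308\theta+o(1)\bigr)\tau(f,m)
+2\sum_{(\pi',v')\in\mathcal P_0}\sigma_{\pi',v'}(f,0).
\]
For fixed $\theta$ this functional has norm at most $(1+308N)\theta+o(1)$.
Letting $\theta$ tend to $0$ slowly enough with $n$ completes the step.

\smallskip
\emph{Step 3: the norm attaining operator.} Put $\psi=\omega+\sigma$, so that
$\psi(u)=\|\psi\|\ge1$. Fix $0<\alpha<1/2$ and let
\[
S=\psi(\cdot)\,y+\sqrt{1-\alpha}\;G .
\]
Then $\|Su\|=\|\psi\|$ and $\|Sx\|^2=|\psi(x)|^2+(1-\alpha)\|Gx\|^2$. Let $x$
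be unitary. Applying \eqref{dom} to a rotation of $x$, we get
$\|Gx\|^2\le2(\|\psi\|-|\psi(x)|)$. If $|\psi(x)|\ge1-2\alpha$, then
$2(1-\alpha)\le\|\psi\|+|\psi(x)|$, and so $\|Sx\|\le\|\psi\|$. Otherwise,
\eqref{almost} gives
\[
\|Sx\|^2\le\alpha(1-2\alpha)^2+(1-\alpha)(1+o(1))<1
\]
for large $n$, uniformly in $x$. By the Russo-Dye theorem,
$\|S\|=\|\psi\|=\|Su\|$. Letting $\alpha$ tend to $0$ slowly enough, we obtain
$S=T+o(1)$.
\end{proof}

\begin{corollary}
If $A$ has an infinite-dimensional irreducible representation, or infinitely
many inequivalent irreducible representations of dimension at least two, then
$(A,\ell_2)$ fails the BPBp. This applies to $K(\ell_2)$, $B(\ell_2)$ and
$C([0,1],M_2)$.
\end{corollary}

\medskip
\noindent\textbf{Open problem:} We do not know whether $(X,Y)$ has the BPBp
for every $\C$-uniformly convex $Y$ when $X$ is the disc algebra.

\end{document}
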